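\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Continuation of exponential transforms]{Analytic continuation of higher dimensional exponential transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31B15; Secondary 35R35, 32B20}
\keywords{Exponential transform, Riesz potential, quadrature domain, free boundary}

\begin{abstract}
We prove that the exponential transform of a domain in $\R^n$, $n\ge3$, continues analytically across every real analytic piece of the boundary and is a defining function for it. We also prove a converse for arbitrary densities $0\le\rho\le1$. As a consequence, the planar continuation theorem of Gustafsson and Putinar holds in all dimensions at points where the exterior has positive density. We show that this restriction cannot be removed for any $n\ge3$: there is a quadrature domain for three point masses with a boundary point at which every smooth function vanishing on the boundary is flat. In $\R^3$, no needle-shaped cusp of such a free boundary lies in a proper analytic set.
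\end{abstract}

\maketitle

\section{Introduction}

By a \emph{density} we mean a measurable function $0\le\rho\le1$ with compact support in $\R^n$. On the exterior $D=D_\rho=\R^n\setminus\supp\rho$ we consider its exponential transform and its Newtonian potential,
\begin{equation}\label{e:def}
E_\rho(x)=\exp\left[-\frac{2}{\omega_n}\int\frac{\rho(\z)\,d\z}{|x-\z|^{n}}\right],
\qquad U_\rho=N*\rho .
\end{equation}
Here $\omega_n$ is the area of the unit sphere and $N$ is the fundamental solution of $-\Delta$. If $\rho=\chi_\Omega$ we write $E_\Omega$ and $U_\Omega$. A function on $D$ is said to \emph{continue across} $x_0\in\partial D$ if, in the part of $D$ near $x_0$, it coincides with a function that is real analytic in a full neighborhood of $x_0$.

In the plane, the use of the exponential transform for free boundaries rests on two facts. Putinar \cite{P} showed that $E_\Omega$ continues across analytic boundary arcs. Gustafsson and Putinar \cite{GP98} showed, with no regularity assumption, that continuation of $U_\Omega$ implies continuation of $E_\Omega$. The continued function vanishes on the boundary, which therefore lies in a real analytic set. This recovers a basic part of Sakai's regularity theorem \cite{S91}.

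The transform \eqref{e:def} in dimension $n\ge3$ was introduced in \cite{GP03}, and Tkachev \cite{T} established its sharp subharmonicity properties. Much less is known about the two facts above. Continuation was obtained in \cite{GP07} for convex cavities, under global geometric assumptions. To our knowledge, neither the general local statement nor the implication from $U_\Omega$ to $E_\Omega$ has been decided. Here we settle both. Throughout, $n\ge3$.

\begin{thm}\label{t:cont}
Let $\psi$ be real analytic near $x_0$, with $\psi(x_0)=0$ and $\nabla\psi(x_0)\ne0$. Let $\rho$ be a density which equals $\chi_{\{\psi<0\}}$ near $x_0$. Then there is a function $h$, real analytic near $x_0$, such that
$$
E_\rho=\psi\,e^{h}\qquad\text{on $\{\psi>0\}$ near $x_0$.}
$$
\end{thm}

The converse needs no assumption on the density or on its support.

\begin{thm}\label{t:conv}
Let $\rho$ be a density, and suppose that $E_\rho$ continues across $x_0\in\partial D$ as a function $F$. Then $F=0$ on $\partial D$ near $x_0$, and one of the following holds.
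\begin{enumerate}
\item[(i)] $\nabla F(x_0)\ne0$. Near $x_0$ we have $D=\{F>0\}$ and $\rho=\chi_{\{F<0\}}$ a.e.
\item[(ii)] $\nabla F(x_0)=0$. The Hessian of $F$ at $x_0$ is negative semidefinite and non-zero, and $|D\cap B(x_0,r)|=O(r^{n+1/2})$.
\end{enumerate}
\end{thm}

Case (ii) occurs, for instance, at the point of contact of two externally tangent balls. Combining these theorems with known regularity theory, we extend the Gustafsson--Putinar theorem to all points where the exterior is not thin.

\begin{cor}\label{c:thick}
Let $\Omega$ be a bounded open set equal to the interior of its closure. Suppose that $D=\R^n\setminus\overline\Omega$ has positive upper Lebesgue density at $x_0\in\partial\Omega$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $U_\Omega$ continues across $x_0$;
\item[(b)] $E_\Omega$ continues across $x_0$;
\item[(c)] near $x_0$, $\Omega$ is one side of a non-singular real analytic hypersurface.
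\end{enumerate}
\end{cor}

At thin points the planar theory breaks down, already for the simplest free boundaries. A bounded domain $\Omega$ is a \emph{quadrature domain} for $\mu=\sum c_j\delta_{a_j}$, with nodes $a_j\in\Omega$, if $\int_\Omega f\,dx=\sum c_jf(a_j)$ for all integrable harmonic functions $f$ in $\Omega$. In this case $U_\Omega=N*\mu$ in $D$, so $U_\Omega$ continues across the whole boundary. A smooth function is \emph{flat} at a point if its Taylor series there is zero.

\begin{thm}\label{t:three}
Let $\nu$ be the sum of three unit masses at the vertices of an equilateral triangle in $\R^n$, or any sum of three point masses whose nodes and weights are sufficiently close to these. Then for some $t>0$ the measure $t\nu$ has a quadrature domain $\Omega$ with a point $x_0\in\partial D$ such that:
\begin{enumerate}
\item[(i)] $|D\cap B(x_0,r)|$ is $o(r^n)$, but is not $O(r^{n+\alpha})$ for any $\alpha>0$;
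\item[(ii)] every $C^\infty$ function vanishing on $\partial D$ near $x_0$ is flat at $x_0$.
\end{enumerate}
In particular, $E_\Omega$ does not continue across $x_0$, and near $x_0$ the boundary $\partial\Omega$ lies in no proper real analytic set.
\end{thm}

Thus no modification of \eqref{e:def} can supply analytic defining functions for all quadrature domains. Shapiro asked whether quadrature domains in $\R^n$ are algebraic. Eremenko and Lundberg \cite{EL} gave counterexamples, with analytic boundaries, for $n=4$, and recorded the conjecture that there are counterexamples for every $n\ge3$. This conjecture is a by-product of Theorem~\ref{t:three}.

A point with property (i) is \emph{anomalous} in the sense of Figalli and Serra \cite{FS}. They discovered such points and constructed symmetric local solutions of the obstacle problem which have them. The role played below by the zero capacity of subspaces of codimension two also comes from \cite{FS}. For the closing of holes in Hele-Shaw flow at singular points see \cite{CKM}. What Theorem~\ref{t:three} adds is that the phenomenon occurs, and is stable, among classical quadrature domains, and that it excludes every defining function of finite order.

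In three dimensions we prove that analyticity fails at \emph{every} needle, anomalous or not, and with no sign condition.

\begin{thm}\label{t:needle}
Let $\Omega\subset\R^3$ be a bounded open set and $D=\R^3\setminus\overline\Omega$. Suppose that the tangent cone of $D$ at $x_0\in\partial D$ is a finite union of rays, and that $U_\Omega$ continues across $x_0$. Then no non-zero real analytic germ at $x_0$ vanishes on $\partial\Omega$.
\end{thm}

The proof of Theorem~\ref{t:cont} is based on an identity, given in Section~\ref{s:id}, which reduces the critical Riesz kernel to the Newtonian one. The continuation results are proved in Section~\ref{s:main}. Sections~\ref{s:qd} and~\ref{s:needle} contain the proofs of Theorems~\ref{t:three} and~\ref{t:needle}.

\section{The main identity}\label{s:id}

We write $B_r=B(0,r)$ and
$$
L_\rho(x)=-\log E_\rho(x)=\frac2{\omega_n}\int\frac{\rho(\z)\,d\z}{|x-\z|^n},
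\qquad
N(x)=\frac{|x|^{2-n}}{(n-2)\omega_n}.
$$
Thus $\nabla N(x)=-x/(\omega_n|x|^n)$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Reduction to single layers}
Let $\psi$ be as in Theorem~\ref{t:cont}, with $x_0=0$. Take a ball $B$ about the origin so small that $\psi$ is analytic with $\nabla\psi\neq0$ near $\overline B$, and $\{\psi=0\}$ meets $\partial B$ transversally. Put
$$
B^\pm=B\cap\{\pm\psi>0\},\qquad S=B\cap\{\psi=0\},\qquad \mathbf n=\nabla\psi/|\nabla\psi| .
$$
The functions $\psi_j(x,\z)=\int_0^1\partial_j\psi(\z+s(x-\z))\,ds$ are analytic near $\overline B\times\overline B$, and
\begin{equation}\label{e:div}
\psi(x)=\sum_{j=1}^n(x_j-\z_j)\,\psi_j(x,\z),\qquad \z\in S .
\end{equation}

\begin{prop}\label{p:id}
Let $\rho$ be a density equal to $\chi_{B^-}$ in $B$. There is a real analytic vector field $R$ in $B$ such that, for $x\in B^+$,
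\begin{align}
\nabla L_\rho(x)&=R(x)-\frac2{\omega_n}\int_S\frac{\mathbf n(\z)\,dS(\z)}{|x-\z|^n},\label{e:grad}\\
\psi(x)\nabla L_\rho(x)&=\psi(x)R(x)+2\sum_{j=1}^n\int_S\partial_jN(x-\z)\,\psi_j(x,\z)\,\mathbf n(\z)\,dS(\z).\label{e:main}
\end{align}
\end{prop}

\begin{proof}
Apply the divergence theorem in $B^-$. The integral over $\partial B^-\cap\partial B$ and the contribution of the mass outside $B$ are analytic in $B$, and we collect them in $R$. This gives \eqref{e:grad}. Multiplying by $\psi(x)$ and using \eqref{e:div} under the integral sign gives \eqref{e:main}.
\end{proof}

It is classical that single layers with analytic data continue across $S$ by the Cauchy--Kovalevskaya theorem; see \cite{Sh}. We need a version with parameters.

\begin{lem}\label{l:layer}
Let $\sigma(y,\z)$ be real analytic near $\overline B\times\overline B$, and let
$$
W(x,y)=\int_SN(x-\z)\,\sigma(y,\z)\,dS(\z).
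$$
Then there is a real analytic function near $(0,0)\in\R^{2n}$ which coincides with $W(x,y)$ when $x\in B^+$.
\end{lem}

\begin{proof}
We let $y$ range over a small complex neighborhood of $0$, to which $\sigma$ and $W$ extend holomorphically. The hypersurface $\{\psi(x)=0\}$ in $(x,y)$-space is non-characteristic for $\Delta_x$. Hence there is an analytic function $v(x,y)$ near $(0,0)$ with
$$
\Delta_xv=0,\qquad v(\z,y)=0,\quad \partial_{\mathbf n}v(\z,y)=\sigma(y,\z)\quad(\z\in S).
$$
In the sense of distributions near $x=0$,
$$
\Delta_x(v\chi_{B^+})=\sigma\,dS=-\Delta_xW .
$$
So the continuous function $G=W+v\chi_{B^+}$ is harmonic in $x$ and holomorphic in $y$. The Poisson formula in a small ball of the $x$-space shows that $G$ is jointly analytic. The required function is $G-v$.
\end{proof}

\subsection{Auxiliary integrals}
The next lemma shows that $L_\rho$ itself never continues into the support.

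\begin{lem}\label{l:pring}
Let $\rho$ be a density and $a\in D_\rho$. If $L_\rho$ coincides near $a$ with a function that is real analytic in $B(a,R')$, then $\rho=0$ a.e.\ in $B(a,R')$.
\end{lem}

\begin{proof}
Let $a=0$, and suppose that $R=\dist(0,\supp\rho)<R'$. Since the Poisson kernel has total mass one, the mean of $|x-\z|^{-n}$ over the sphere $|x|=r<|\z|$ equals $|\z|^{2-n}/(|\z|^2-r^2)$. Therefore the mean of $L_\rho$ over $|x|=r<R$ is
$$
m(r)=\frac2{\omega_n}\sum_{k=0}^\infty r^{2k}\int\frac{\rho(\z)\,d\z}{|\z|^{n+2k}} .
$$
This series has non-negative coefficients and radius of convergence exactly $R$. By Pringsheim's theorem it is singular at $r=R$. On the other hand, the given analytic function equals $L_\rho$ throughout $B_R$, and its spherical means continue $m$ analytically to $(-R',R')$. This is a contradiction.
\end{proof}

We also need a simple relative of the differential inequalities in \cite{GP03,T}.

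\begin{lem}\label{l:lap}
Let $x\in D_\rho$, $\supp\rho\subset B(x,R)$ and $E_\rho(x)<1/e$. Then, at $x$,
$$
\Delta E_\rho\le\frac{|\nabla E_\rho|^2}{E_\rho}-\frac{2n}{eR^2}.
$$
\end{lem}

\begin{proof}
We have $\Delta|x|^{-n}=2n|x|^{-n-2}$. Splitting the integral for $L_\rho$ at $|x-\z|=s<R$ gives
$$
L_\rho\le\frac{s^2}{2n}\Delta L_\rho+2\log\frac Rs .
$$
For $s^2=eR^2E_\rho(x)$ the last term equals $L_\rho-1$, so $E_\rho\Delta L_\rho\ge2n/(eR^2)$. It remains to use $\Delta E_\rho=|\nabla E_\rho|^2/E_\rho-E_\rho\Delta L_\rho$.
\end{proof}

\section{Proof of the continuation theorems}\label{s:main}

In this section $x_0=0$, and we omit the subscript $\rho$ where possible.

\begin{proof}[Proof of Theorem~\ref{t:cont}]
Apply Lemma~\ref{l:layer} to the components of $\psi_j(y,\z)\mathbf n(\z)$, differentiate with respect to $x_j$, and then set $y=x$. By \eqref{e:main}, the vector field
$$
\psi\nabla L+\nabla\psi
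$$
continues from $B^+$ to an analytic vector field $X$ near the origin.

We claim that $X=0$ on $S$. Let $z\in S$ and $x=z+\varepsilon\mathbf n(z)$. Substituting $\z=z+\varepsilon\eta$ in \eqref{e:grad} and using dominated convergence, we find
$$
\lim_{\varepsilon\downarrow0}\varepsilon\nabla L(x)
=-\frac{2\,\mathbf n(z)}{\omega_n}\int_{\R^{n-1}}\frac{d\eta}{(1+|\eta|^2)^{n/2}}=-\mathbf n(z).
$$
Since $\psi(x)/\varepsilon\to|\nabla\psi(z)|$, we get $\psi\nabla L\to-\nabla\psi(z)$, as claimed.

As $\nabla\psi\ne0$, it follows that $X=\psi Y$ with $Y$ analytic near the origin. In $B^+$ we have $Y=\nabla(L+\log\psi)$. By analyticity $Y$ is curl-free in a ball about the origin, so $Y=-\nabla h$ there, with $h$ analytic. If this ball is small, its intersection with $B^+$ is connected. After adding a constant to $h$ we obtain $L+\log\psi=-h$, that is, $E=\psi e^h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
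Let $F$ be analytic in a ball $B$ about the origin, with $F=E$ in $D\cap B$. Suppose that $F(z)\ne0$ for some $z\in\partial D\cap B$. Then $F(z)>0$, and $-\log F$ continues $L$ across $z$. Lemma~\ref{l:pring}, with $a\in D$ close to $z$, gives $z\notin\supp\rho$, which is false. Hence $F=0$ on $\partial D\cap B$. Consequently,
\begin{equation}\label{e:conn}
\text{every connected subset of $\{F>0\}$ which meets $\overline D$ lies in $D$.}
\end{equation}

Assume first that $\nabla F(0)\ne0$, and use the notation of Section~\ref{s:id} with $\psi=F$. After shrinking $B$, \eqref{e:conn} gives $D\cap B=B^+$. Then $\sigma=\chi_{B^-}-\rho\chi_B$ is, up to a null set, a density which vanishes in $B^+$. In $B^+$ we have
$$
L_\sigma=\bigl(L_{\chi_{B^-}}+\log F\bigr)+L_{\rho(1-\chi_B)} .
$$
The expression in brackets continues across the origin by Theorem~\ref{t:cont}, and the last term is analytic in $B$. By Lemma~\ref{l:pring}, $\sigma=0$ a.e.\ near the origin. This is (i).

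Now let $\nabla F(0)=0$, so that $E=O(|x|^2)$. Suppose that $\partial_\xi^2F(0)>0$ for some unit vector $\xi$. Choose $x_k\in D$ with $x_k\to0$. Passing to a subsequence, and changing the sign of $\xi$ if necessary, we may assume that $\partial_\xi F(x_k)\ge0$. By convexity, $F>0$ on the segments $[x_k,x_k+t_0\xi]$ for some fixed $t_0>0$. By \eqref{e:conn} these segments lie in $D$, so $[0,t_0\xi]\subset\overline D$.

Furthermore, $F>0$ in a small truncated open circular cone with vertex $0$ and axis $\xi$. By \eqref{e:conn} again, this cone lies in $D$. Let $\theta\omega_n$ be its solid angle. For small $t$, the part of $L(t\xi)$ coming from $|\z|<2t$ is bounded, because $\dist(t\xi,\supp\rho)\ge ct$. For $|\z|>2t$ we have $|t\xi-\z|^{-n}=|\z|^{-n}(1+O(t/|\z|))$. Hence
$$
L(t\xi)\le2(1-\theta)\log(1/t)+O(1),
$$
which contradicts $E=O(|x|^2)$. So the Hessian of $F$ at $0$ is negative semidefinite, and $E\le C|x|^3$ in $D\cap B$.

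To see that the Hessian is not zero, extend $E$ by zero to a continuous function on $B$. For small $r$ take $z\in D\cap B_{r/2}$. The function $\sqrt{E(x)}-r^{1/4}|x-z|$ is positive at $z$ and negative on $\partial B_r$. It therefore attains its maximum over $\overline B_r$ at a point $y\in D\cap B_r$, and there $|\nabla\sqrt E|\le r^{1/4}$. Lemma~\ref{l:lap}, with a fixed large $R$, yields
$$
\Delta F(y)\le4r^{1/2}-\frac{2n}{eR^2}.
$$
Letting $r\to0$, we get $\Delta F(0)<0$.

It follows that $F(x)\le-c(x\cdot\xi)^2+C|x|^3$ for some unit vector $\xi$. Since $F>0$ in $D\cap B$, we have $|x\cdot\xi|\le C|x|^{3/2}$ there. This gives the volume bound in (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:thick}]
The density assumption excludes case (ii) of Theorem~\ref{t:conv}, so (b) and (c) are equivalent. If (c) holds, then $\nabla U_\Omega$ is locally the sum of an analytic field and a single layer with density $-\mathbf n$. Lemma~\ref{l:layer} then gives (a).

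Finally, assume (a) and let $H$ be the continuation. It is harmonic, so near $x_0$ the function $u=H-U_\Omega$ satisfies
$$
\Delta u=\chi_\Omega,\qquad u=|\nabla u|=0\ \text{ off }\Omega .
$$
For this problem, Caffarelli, Karp and Shahgholian \cite{CKS} proved that $\partial\Omega$ is a $C^1$ graph near any point at which the complement of $\Omega$ has positive upper density. It is then analytic by \cite{KN}. This is (c).
\end{proof}

\section{Quadrature domains}\label{s:qd}

\subsection{The obstacle problem}
Let $\mu$ be a finite sum of positive point masses. There is a unique compactly supported function $u=u_\mu\ge0$ with
$$
\Delta u=\chi_\Omega-\mu,\qquad\Omega=\Omega_\mu=\{u>0\}.
$$
It equals $N*\mu-U_\Omega$, and so is $C^1$ away from the nodes. We use the following standard facts; see \cite{S82,GS} for the first two, \cite{C} for the next two, and \cite{M} (or \cite[Section~2]{FS}) for the last.

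\begin{enumerate}
\item[(O1)] $\int_\Omega f\,dx=\int f\,d\mu$ for all integrable harmonic $f$ in $\Omega$, and $|\partial\Omega|=0$.
\item[(O2)] $u_\mu$ increases with $\mu$. It depends continuously on the nodes and weights, locally uniformly away from the nodes.
\item[(O3)] If $x\in\overline\Omega$ and $\overline B(x,r)$ contains no node, then $\max_{\overline B(x,r)}u\ge r^2/(2n)$.
\item[(O4)] If $x_0\in\partial\Omega$, then $r^{-2}u(x_0+rx)$ converges locally uniformly as $r\to0$. The limit, called the blow-up, is either $\frac12(x\cdot\xi)_+^2$ with $|\xi|=1$, or a quadratic form $p\ge0$ with $\Delta p=1$. In the second case $x_0$ is called \emph{singular}.
\item[(O5)] If $x_0$ is singular and $q\ge0$ is any quadratic form with $\Delta q=1$, then
$$
r^{-n-3}\int_{\partial B_r}\bigl(u(x_0+x)-q(x)\bigr)^2dS
$$
is non-decreasing in $r$ as long as $\overline B(x_0,r)$ contains no node.
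\end{enumerate}
By the maximum principle, every component of $\Omega$ contains a node. The following monotonicity is also well known, and we include the proof.

\begin{lem}\label{l:mono}
Suppose that all the nodes lie in $\{x_n=0\}$. Then $w=-\partial_nu$ is positive and harmonic in $\Omega^+=\Omega\cap\{x_n>0\}$. The blow-up at a singular point in $\{x_n=0\}$ does not depend on $x_n$.
\end{lem}

\begin{proof}
By uniqueness $u$ is even in $x_n$, so $w=0$ on $\partial\Omega^+$ away from the nodes. Near a node $a_j$ of weight $c_j$ we have $w=c_jx_n/(\omega_n|x-a_j|^n)+o(1)$. The maximum principle gives $w\ge0$ in $\Omega^+$. If $w$ vanished in a component of $\Omega^+$, then $u$ would be a positive constant on a vertical segment ending on $\partial\Omega$. This is impossible, so $w>0$.

The blow-up $p\geq0$ therefore satisfies $p(0,\dots,0,1)\le p(0)=0$. This proves the last statement.
\end{proof}

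\subsection{Thin exteriors}
We say that a set $K$ is \emph{tangent} to a linear subspace $\Lambda$ if $\dist(x,\Lambda)=o(|x|)$ as $x\to0$ in $K$.

\begin{lem}\label{l:barrier}
Let $K$ be a closed set tangent to a subspace $\Lambda$ of codimension at least two. Let $w$ be positive and harmonic in $\{x\in B_{r_0}:x_n>0\}\setminus K$. Then $w$ is not $O(|x|^{1+\alpha})$ for any $\alpha>0$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the open upper hemisphere with $\Lambda$ removed. The removed set has zero capacity on the sphere. Hence $\Sigma$ has the same first Dirichlet eigenvalue as the hemisphere, namely $n-1$. Choose a smooth domain $\Sigma'\Subset\Sigma$ whose first eigenvalue is $\lambda(\lambda+n-2)$ with $1<\lambda<1+\alpha$, and let $\phi>0$ be its first eigenfunction.

For small $r_1$, the cone over $\overline{\Sigma'}$ does not meet $K$ in $0<|x|\le r_1$. The function $|x|^\lambda\phi(x/|x|)$ is harmonic in this cone and vanishes on its lateral boundary and at its vertex. Also, $w$ has a positive minimum on $r_1\overline{\Sigma'}$. By the maximum principle, $w\ge c|x|^\lambda\phi(x/|x|)$ in the truncated cone.
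\end{proof}

\begin{lem}\label{l:diff}
Let $A$ be a bounded measurable set with $|A\cap B_r|\le Cr^{n+\alpha}$ for all $r$, where $0<\alpha<1$. Then for some matrix $M$,
$$
\nabla U_A(x)=\nabla U_A(0)+Mx+O(|x|^{1+\alpha/n}).
$$
\end{lem}

\begin{proof}
The integral $M=\int_AD^2N(-\z)\,d\z$ converges absolutely. We must estimate the integral over $A$ of
$$
\nabla N(x-\z)-\nabla N(-\z)-D^2N(-\z)x .
$$
For $|\z|>2|x|$ this is $O(|x|^2|\z|^{-n-1})$, and summation over dyadic shells gives $O(|x|^{1+\alpha})$. On $A'=A\cap B_{2|x|}$ we treat the three terms separately. The first two contribute at most $C|A'|^{1/n}\le C|x|^{1+\alpha/n}$, by comparison with a ball of the same volume. The third contributes $O(|x|^{1+\alpha})$.
\end{proof}

\begin{lem}\label{l:flat}
Let $D$ be an open set tangent to a proper subspace $\Lambda$, with $0\in\partial D$. Suppose that a $C^\infty$ function $F$ vanishes on $\partial D$ near the origin and has a zero of finite order $m$ at the origin. Then $|D\cap B_r|=O(r^{n+1/m})$.
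\end{lem}

\begin{proof}
Let $P\not\equiv0$ be the homogeneous Taylor polynomial of degree $m$. In a small ball $B$ we have $|F-P|\le C_0|x|^{m+1}$. Suppose that $x\in D\cap B$ and $|P(x)|>C_0|x|^{m+1}$. The same inequality then holds at $sx$ for $0<s\le1$. So $F\ne0$ on the segment $(0,x]$, which therefore misses $\partial D$ and lies in $D$. By tangency, $x\in\Lambda$.

The set of all such $x$ is open, hence it is empty. Thus
$$
|D\cap B_r|\le r^n\,\bigl|\{y\in B_1:|P(y)|\le C_0r\}\bigr| .
$$
After a rotation, the coefficient of $y_1^m$ in $P$ is non-zero. The last set then meets every line parallel to the $y_1$-axis in length at most $Cr^{1/m}$.
\end{proof}

\begin{prop}\label{p:anom}
Suppose that the nodes of $\mu$ lie in $\{x_n=0\}$. Let $x_0$ be a singular point in this hyperplane whose blow-up $p$ has rank at least two. Then $x_0\in\partial D$, and statements \textup{(i)} and \textup{(ii)} of Theorem~\ref{t:three} hold at $x_0$.
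\end{prop}

\begin{proof}
Let $x_0=0$. By (O4), the set $K=\{u=0\}\supset D$ is tangent to $\Lambda=\{p=0\}$. Hence $|D\cap B_r|=o(r^n)$.

Suppose that $|D\cap B_r|=O(r^{n+\alpha})$ with $0<\alpha<1$, and let $B$ be a small ball about the origin. Since $|\partial\Omega|=0$, we have $\Delta(u-U_{D\cap B})=1$ in $B$, so this difference is smooth. By Lemma~\ref{l:diff}, $\nabla u$ is an affine map up to an error $O(|x|^{1+\alpha/n})$, and by (O4) this map is $\nabla p$. Lemma~\ref{l:mono} gives $\partial_np=0$, so $w=-\partial_nu=O(|x|^{1+\alpha/n})$. But $w$ is positive and harmonic in $\Omega^+$, which contradicts Lemma~\ref{l:barrier}.

This proves (i), and in particular $0\in\partial D$. Now (ii) follows from Lemma~\ref{l:flat}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:three}}
We increase the masses until the tunnel through the triangle closes. By a similarity we may assume that the vertices of the equilateral triangle are the cube roots of unity in the plane $\Pi=\R^2\times\{0\}$.

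\smallskip
\emph{The symmetric case.} Let $\nu$ be the symmetric measure, and write $u_t=u_{t\nu}$ and $\Omega_t=\Omega_{t\nu}$. By (O2), $\Omega_t$ contains the three balls of volume $t$ centered at the nodes. By uniqueness, it equals their union as long as they are disjoint. Hence
$$
t_*=\sup\{t:u_t(0)=0\}
$$
is finite and positive, and $u_{t_*}(0)=0$. Apply (O3) at the origin for $t>t_*$ and let $t\downarrow t_*$. This shows that $0\in\partial\Omega_{t_*}$.

Three disjoint equal balls about the nodes have radius at most $\sqrt3/2<1$. So the balls of volume $t_*$ overlap, and $\Omega_{t_*}$ is connected. By (O1) it is a quadrature domain.

Whenever $0\in\partial\Omega_t$, the blow-up at the origin is invariant under the rotation of $\Pi$ by $2\pi/3$ and under the orthogonal group of $\Pi^\perp$. No function $\frac12(x\cdot\xi)_+^2$ has these symmetries, so the origin is singular. By Lemma~\ref{l:mono} the blow-up must be
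\begin{equation}\label{e:p0}
p_0(x)=\tfrac14(x_1^2+x_2^2).
\end{equation}
Thus Proposition~\ref{p:anom} applies to $\Omega_{t_*}$ at the origin.

\smallskip
\emph{Nearby configurations.} We first show that
\begin{equation}\label{e:before}
0\notin\overline{\Omega_t}\qquad\text{for }t<t_* .
\end{equation}
Otherwise $0\in\partial\Omega_t$, and by \eqref{e:p0} the set $\{u_t=0\}$ is tangent to $\Pi^\perp$. The function $u_{t_*}-u_t\ge0$ is harmonic in $\Omega_t$ away from the nodes and tends to $+\infty$ at them, so it is positive in $\Omega_t$. It is also $O(|x|^2)$, contrary to Lemma~\ref{l:barrier}.

Let $\nu_k$ be sums of three point masses whose nodes and weights converge to those of $\nu$. It suffices to prove the assertion for all large $k$. After small rigid motions, the nodes lie in $\Pi$. Let $\eta>0$ be the squared distance in $L^2(\partial B_1)$ from $p_0$ to the set of forms $\frac12(x\cdot\xi)^2$, $|\xi|=1$. Fix $r<1/4$ so small that the origin is the only zero of $u_{t_*}$ in the disk $Q=\Pi\cap\overline B_r$, and
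\begin{equation}\label{e:eta}
r^{-n-3}\int_{\partial B_r}(u_{t_*}-p_0)^2\,dS<\eta .
\end{equation}

Put $t_k=\sup\{t:\min_Qu_{t\nu_k}=0\}$. If $t>t_*$, then $u_t>0$ on $Q$, and so $u_{t\nu_k}>0$ on $Q$ for large $k$. If $t<t_*$, then \eqref{e:before}, (O2) and (O3) give $u_{t\nu_k}(0)=0$ for large $k$. Hence $t_k\to t_*$.

Write $v_k=u_{t_k\nu_k}$ and $G_k=\{v_k>0\}$. For large $k$ the three balls still overlap, so $G_k$ is connected. By (O2), $v_k$ has a zero $z_k\in Q$, and $z_k\to0$. Letting $t\downarrow t_k$ in (O3) shows that $Q\subset\overline{G_k}$. In particular $z_k\in\partial G_k$.

Suppose that the blow-up of $v_k$ at $z_k$ is $\frac12(x\cdot\xi)_+^2$. By symmetry $\xi\in\Pi$, so $z_k-s\xi\in Q\subset\overline{G_k}$ for small $s>0$. But $v_k=o(s^2)$ on $B(z_k-s\xi,s/2)$, which contradicts (O3). So $z_k$ is singular, with some blow-up $p_k$. By (O5), (O2) and \eqref{e:eta},
$$
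\int_{\partial B_1}(p_k-p_0)^2dS\le r^{-n-3}\int_{\partial B_r}\bigl(v_k(z_k+x)-p_0(x)\bigr)^2dS<\eta
$$
for large $k$. Therefore $p_k$ has rank at least two, and Proposition~\ref{p:anom} applies at $z_k$.

\smallskip
Finally, by Theorem~\ref{t:conv} a continuation of $E_\Omega$ would be a non-zero analytic function vanishing on $\partial D$. Since $\partial D\subset\partial\Omega$, the last assertions of the theorem follow from (ii). \qed

\section{Needles in three dimensions}\label{s:needle}

We use the basic properties of semianalytic and subanalytic sets \cite{BM}: finiteness of the number of components, curve selection, the {\L}ojasiewicz inequality, and Puiseux expansions in one variable. We also use a theorem of Comte, Lion and Rolin \cite{CLR}. It states that the $d$-dimensional volume of the fibers in a bounded subanalytic family of sets of dimension at most $d$ is a polynomial in finitely many globally subanalytic functions of the parameters and their logarithms. For a single small parameter $s>0$, this volume is thus a polynomial in $\log s$ whose coefficients are convergent Puiseux series.

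\begin{proof}[Proof of Theorem~\ref{t:needle}]
Let $x_0=0$, and let $e_1,\dots,e_m$ be the unit vectors of the tangent rays. Suppose that $F\not\equiv0$ is analytic near the closure of a small ball $B$ about the origin and vanishes on $\partial\Omega\cap B$. The set
$$
A=(D\cap B)\setminus\{F=0\}
$$
is a union of components of $B\setminus\{F=0\}$. So it is open and semianalytic, and it is dense in $D\cap B$. Since $\chi_A=\chi_B-\chi_{\Omega\cap B}$ a.e., the function
$$
V(x)=\int_A\frac{d\z}{|x-\z|}
$$
coincides on $A$, near the origin, with a function analytic at the origin.

If $B$ is small, $A$ is the disjoint union of its parts $A_i$ lying in narrow cones about the $e_i$. By the {\L}ojasiewicz inequality there is $\delta>0$ such that
\begin{equation}\label{e:loj}
\bigl|\z-|\z|e_i\bigr|\le C|\z|^{1+\delta},\qquad\z\in A_i .
\end{equation}
Choose curves $\gamma_i(t)\in A_i$, given by convergent Puiseux series, with $|\gamma_i(t)|=t$. Let $a_i(s)$ be the area of $A_i\cap\partial B_s$, which is positive for small $s$, and put $\ell(s)=\log(1/s)$. By \cite{CLR},
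\begin{equation}\label{e:area}
a_i(s)=(c_i+o(1))\,s^k\ell(s)^\beta,\qquad s\to0 .
\end{equation}
Here $k>2$ is rational, $\beta\ge0$ is an integer, and the $c_i\ge0$ are not all zero.

For $|x|<|\z|$ we have the expansion in Legendre polynomials
$$
\frac1{|x-\z|}=\sum_{l=0}^\infty Z_l(x,\z),\qquad
Z_l(x,\z)=\frac{|x|^l}{|\z|^{l+1}}P_l\Bigl(\frac{x\cdot\z}{|x||\z|}\Bigr),
$$
where $|P_l|\le1$ on $[-1,1]$ and $Z_l$ is a polynomial in $x$. By \eqref{e:area}, the polynomial $T(x)=\sum_{l<k}\int_AZ_l(x,\z)\,d\z$ is well defined. Since $V$ continues across the origin,
$$
\Phi(t)=\sum_{i=1}^mc_i\,(V-T)(\gamma_i(t))
$$
is a convergent Puiseux series. We shall show that
\begin{equation}\label{e:Phi}
c\,t^k\ell(t)^{\beta+1}\le\Phi(t)\le C\,t^k\ell(t)^{\beta+1}
\end{equation}
for small $t$. This is impossible for a Puiseux series.

For $x=\gamma_i(t)$ write
$$
V(x)-T(x)=J_i(t)-\sum_{l<k}\int_{A\cap B_{2t}}Z_l\,d\z+\sum_{l\ge k}\int_{A\setminus B_{2t}}Z_l\,d\z,
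$$
where $J_i(t)=\int_{A\cap B_{2t}}|x-\z|^{-1}d\z$. By \eqref{e:area}, the terms with $l<k$ are $O(t^k\ell(t)^\beta)$. The same holds for the sum of the terms with $l>k$, since its integrand is bounded by $2t^{l_0}|\z|^{-l_0-1}$, where $l_0=\lfloor k\rfloor+1$. If $k$ is an integer, there remains the term with $l=k$. By \eqref{e:loj} and \eqref{e:area} it equals
$$
\frac{t^k\ell(t)^{\beta+1}}{\beta+1}\Bigl(\sum_{j}c_jP_k(e_i\cdot e_j)+o(1)\Bigr).
$$
The addition theorem for spherical harmonics gives $\sum_{i,j}c_ic_jP_k(e_i\cdot e_j)\ge0$. So in all cases
\begin{equation}\label{e:Phi2}
\Phi(t)=\sum_ic_iJ_i(t)+(\kappa+o(1))\,t^k\ell(t)^{\beta+1},\qquad\kappa\ge0 .
\end{equation}

It remains to estimate $J_i$. By \eqref{e:loj} and \eqref{e:area},
$$
J_i(t)\ge\int_t^{2t}\frac{a_i(s)\,ds}{s-t+Ct^{1+\delta}}\ge(\delta c_i+o(1))\,t^k\ell(t)^{\beta+1}.
$$
For the upper bound, put $s=|\z|$. Where $|s-t|>t^k$ we use $|x-\z|\ge|s-t|$ and \eqref{e:area}, which gives $O(t^k\ell(t)^{\beta+1})$. Where $|s-t|\le t^k$ we use $\int_{\partial B_s}|x-\z|^{-1}dS\le4\pi s$, which gives $O(t^{k+1})$. Together with \eqref{e:Phi2}, these estimates prove \eqref{e:Phi}.
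\end{proof}

\begin{rem}
The dimension matters in Theorem~\ref{t:needle}. Karp \cite{K} showed that a lima\c{c}on rotated about its axis gives a quadrature domain in $\R^4$, with derivatives in the quadrature formula. The limiting case, the rotated cardioid, is algebraic, and its exterior has a needle along the axis. By Theorem~\ref{t:needle}, no algebraic quadrature domain in $\R^3$ has such a cusp.
\end{rem}

\section{Final remark}

Theorem~\ref{t:conv} gives necessary conditions for $E_\rho$ to continue across a thin point, but we have not characterized the singularities which occur in case (ii). Theorems~\ref{t:three} and~\ref{t:needle} show that semianalytic sets are too small a class for a higher dimensional version of Sakai's theorem. They leave open whether the boundaries of quadrature domains are definable in some larger o-minimal structure, and even whether the exterior of a quadrature domain always has finitely many components.

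\begin{thebibliography}{99}

\bibitem{BM} E.~Bierstone and P.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{C} L.~Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem{CKS} L.~Caffarelli, L.~Karp and H.~Shahgholian, \emph{Regularity of a free boundary with application to the Pompeiu problem}, Ann. of Math. \textbf{151} (2000), 269--292.

\bibitem{CKM} C.~Collins, I.~Kim and S.~Munoz, \emph{Space-time geometry of Hele-Shaw flow}, arXiv:2608.16509.

\bibitem{CLR} G.~Comte, J.-M.~Lion and J.-P.~Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. \textbf{44} (2000), 884--888.

\bibitem{EL} A.~Eremenko and E.~Lundberg, \emph{Non-algebraic quadrature domains}, Potential Anal. \textbf{38} (2013), 787--804.

\bibitem{FS} A.~Figalli and J.~Serra, \emph{On the fine structure of the free boundary for the classical obstacle problem}, Invent. Math. \textbf{215} (2019), 311--366.

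\bibitem{GP98} B.~Gustafsson and M.~Putinar, \emph{An exponential transform and regularity of free boundaries in two dimensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 507--543.

\bibitem{GP03} B.~Gustafsson and M.~Putinar, \emph{The exponential transform: a renormalized Riesz potential at critical exponent}, Indiana Univ. Math. J. \textbf{52} (2003), 527--568.

\bibitem{GP07} B.~Gustafsson and M.~Putinar, \emph{Analytic continuation of the exponential transform from convex cavities}, J. Math. Anal. Appl. \textbf{328} (2007), 995--1006.

\bibitem{GS} B.~Gustafsson and M.~Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. \textbf{22} (1994), 1221--1245.

\bibitem{K} L.~Karp, \emph{Construction of quadrature domains in $\R^n$ from quadrature domains in $\R^2$}, Complex Variables Theory Appl. \textbf{17} (1992), 179--188.

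\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{M} R.~Monneau, \emph{On the number of singularities for the obstacle problem in two dimensions}, J. Geom. Anal. \textbf{13} (2003), 359--389.

\bibitem{P} M.~Putinar, \emph{Extremal solutions of the two-dimensional $L$-problem of moments, II}, J. Approx. Theory \textbf{92} (1998), 38--58.

\bibitem{S82} M.~Sakai, \emph{Quadrature Domains}, Lecture Notes in Math. 934, Springer, 1982.

\bibitem{S91} M.~Sakai, \emph{Regularity of a boundary having a Schwarz function}, Acta Math. \textbf{166} (1991), 263--297.

\bibitem{Sh} H.~S.~Shapiro, \emph{The Schwarz Function and Its Generalization to Higher Dimensions}, Wiley, 1992.

\bibitem{T} V.~G.~Tkachev, \emph{Subharmonicity of higher dimensional exponential transforms}, in: Quadrature Domains and Their Applications, Oper. Theory Adv. Appl. 156, Birkh\"auser, 2005; arXiv:0902.2742.

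\end{thebibliography}

\end{document}
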